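# About the decay exponent in quantum chaotic scattering with time-reversal symmetric driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** The survival probability of a Bloch particle in static and time-periodic fields is studied for a driving that is even in time. For $M$ decay channels, Random Matrix Theory (RMT) with unitary symmetry predicts $P(t)\propto t^{-M}$. We show that the centre and the edge of the Brillouin zone change this law. For the RMT model that respects the symmetry we prove $P(t)\propto t^{-(M+1)/2}$ ($t^{-1}\ln t$ for one channel) and find the exact amplitude at finite matrix size. For the Schrödinger equation itself, averaged over a random analytic potential, we prove $P(t)\ge c\,t^{-(M+1)/2}$. This excludes the unitary law for every $M\ge2$.

**1.** Nonhermitian RMT predicts that an open chaotic system decays algebraically, $P(t)\propto t^{-\alpha}$. With $M$ channels, $\alpha=M$ in the unitary class and $\alpha=M/2$ in the orthogonal class [2,3]. Glück, Kolovsky and Korsch [1] tested this on a Bloch particle in dc and ac fields. The coarse-grained resonance widths followed the law of the truncated Circular Unitary Ensemble (CUE) [4,5]. The exponents for $M=1,2,3,4$, however, came out as $\alpha\approx1,\,4/3,\,5/3,\,2$, and this was left unexplained.

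Mossmann, Schumann and Korsch [6] later noted that a harmonic drive leaves time reversal unbroken at the centre and the edge of the Brillouin zone. With a drive lacking this symmetry they recovered $\alpha=M$ numerically, provided the Bloch frequency is a multiple of the driving frequency. It is also known, for delay times, that any fixed breaking of the symmetry restores the unitary exponent in the far tail [7]. To our knowledge the decay law for the symmetric drive has not been derived.

The present paper shows that the exponent is neither $M$ nor $M/2$. We prove that it is $(M+1)/2$ in the matrix model, and at most $(M+1)/2$ for the Hamiltonian with a random potential. Two earlier ideas guide the argument. Narrow resonances come from the vicinity of bound states in the continuum, as on graphs [8]. Such states persist on a manifold of potentials whose codimension is the number of channels [9].

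**2.** We first recall the system. After a rescaling that sets $\hbar=1$,

$$H(\tau)=\frac{p^2}{2}+Fx+V(x,\tau),\qquad V(x,\tau)=\sum_l V_l(\tau)e^{ilx}. \tag{1}$$

The real potential $V$ is even in the time $\tau$ and has period $T=M/F$, that is, $M$ Bloch periods. In Ref. [1], $V\propto\cos[x-\epsilon\cos\omega\tau]$, and $T$ contains $r$ periods of the drive. The integer $t$ counts periods $T$, and $\mathcal U(\tau,0)$ is the propagator.

A Bloch wave $\sum_m c_m e^{i(m+k-F\tau)x}$ keeps its form, with

$$i\dot c_m=\tfrac12(m+k-F\tau)^2c_m+\sum_lV_l(\tau)c_{m-l}. \tag{2}$$

One period therefore defines a unitary operator $U(k)$ on $\ell^2(\mathbb Z)$. For $V=0$ it is a shift by $M$ sites times diagonal phases, which gives $M$ channels.

Let $\Theta$ denote complex conjugation of the wave function. Since $V$ is even, $\Theta\,\mathcal U(\tau,0)\Theta=\mathcal U(-\tau,0)$. In the basis $e^{ikx}\cos mx$, $e^{ikx}\sin mx$ this gives

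$$U(-k)=U(k)^{\mathsf T}. \tag{3}$$

The new exponent can now be guessed. A resonance survives until time $t$ if its $M$ decay amplitudes are $O(t^{-1/2})$. At generic $k$ they are complex, and this has probability $t^{-M}$. At $k=0$ they are real. Near that point only $M+1$ real numbers must be small, namely the amplitudes and $k$, which suggests $t^{-(M+1)/2}$.

**3.** We begin with the matrix model. The CUE substitution of Ref. [1] ignores (3), so we use instead

$$W(k)=XZ(k)X^{\mathsf T},\qquad X\in{\rm CUE}(N). \tag{4}$$

Here $Z(k)$ is a fixed smooth unitary matrix function of period 1 with $Z(-k)=Z(k)^{\mathsf T}$. Every ensemble that obeys (3) and is invariant under the congruences $W\to YWY^{\mathsf T}$, with $Y$ unitary, is a mixture of the ensembles (4).

At $k_*=0,\frac12$ the matrix $W$ belongs to the Circular Orthogonal Ensemble (COE). Write $Z(k_*)=YY^{\mathsf T}$ and $\Omega_*=Y^{-1}Z'(k_*)(Y^{\mathsf T})^{-1}$. This matrix is real and antisymmetric. We make the generic assumption that both matrices $\Omega_*$, and $Z(k)-Z(k)^{\mathsf T}$ for $k\ne k_*$, have rank greater than $M$.

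Let $A$ be the upper left $n\times n$ block of $W$, where $n=N-M\ge3$. The remaining $M$ coordinates are the channels. Define

$$p(t,Z)=\frac1n\,\mathbb E\,{\rm Tr}\,(A^t)^\dagger A^t,\qquad P(t)=\int_0^1p(t,Z(k))\,dk .$$

By orthogonal invariance, $p$ is the mean survival probability of any fixed initial state.

*Our first result is that, as $t\to\infty$,*

$$P(t)\sim\begin{cases}\mathcal A\;t^{-1}\ln t, & M=1,\\[1mm] \mathcal A\,\Gamma\!\left(\frac{M-1}2\right)t^{-(M+1)/2}, & M\ge2,\end{cases} \tag{5}$$

$$\mathcal A=\frac{\pi(M+3)}{(M+2)(N+2)}\,\frac{\Gamma(\frac{N-1}2)\,\Gamma(\frac{N+3}2)}{\Gamma(\frac M2)\,\Gamma(\frac N2-1)\,\Gamma(\frac n2+1)}\sum_{k_*}\mathbb E\,|\Omega_*u|^{-1}, \tag{6}$$

*where $u$ is uniform on the unit sphere of $\mathbb R^N$.*

This follows from two statements at fixed quasimomentum, proved in Secs. 4 and 5. Let $\mu$ be the $(M+1)$-th largest singular value of $(Z-Z^{\mathsf T})/2$. First, for all unitary $Z$,

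$$p(t,Z)\le C\,t^{-M}(t^{-1}+\mu^2)^{-M/2}. \tag{7}$$

(Constants $c,C$ are positive and may change from line to line.) Second, let $Z=e^\Omega$ with $\Omega$ real antisymmetric. Let $t\to\infty$ and $\Omega\to0$ in any manner, subject to $\mu\ge c\|\Omega\|$. Then

$$p(t,e^\Omega)\sim C_{N,M}\,t^{-M/2}\;\mathbb E\exp\!\Big(-t\,|\Omega u|^2\frac{B_1}{B_2}\Big),\qquad C_{N,M}=\frac{\sqrt\pi\,\Gamma(\frac M2+1)\Gamma(\frac N2+1)}{2\,\Gamma(\frac{M+3}2)\Gamma(\frac n2+1)}. \tag{8}$$

Here $u$, $B_1$, $B_2$ are independent, and $B_1,B_2$ have Beta distributions with parameters $(\frac M2,\frac{n-1}2)$ and $(\frac M2+2,\frac{n-1}2)$.

To deduce (5), note that every unitary matrix near 1 can be written smoothly as $e^{iS}e^\Omega e^{iS}$ with $S$ real symmetric. Near $k_*$, therefore, $Z(k)$ is congruent to $e^\Omega$ with $\Omega=(k-k_*)\Omega_*+O((k-k_*)^2)$, and $\mu\asymp|k-k_*|$. By (7), the rest of the zone contributes $O(t^{-M})$.

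For $M\ge2$ put $k-k_*=y/\sqrt t$. The bound (7) supplies the integrable majorant $(1+y^2)^{-M/2}$, and the Gaussian integral over $y$ gives

$$P(t)\sim\sqrt\pi\,C_{N,M}\,t^{-(M+1)/2}\;\mathbb EB_1^{-1/2}\;\mathbb EB_2^{1/2}\sum_{k_*}\mathbb E|\Omega_*u|^{-1}.$$

For $M=1$, (7) shows that the range $t^{-1/2}\ll|k-k_*|\ll1$ dominates. There we use $\mathbb Ee^{-yB_1}\sim y^{-1/2}\,\Gamma(\frac{N-1}2)/\Gamma(\frac{N-2}2)$ for large $y$, and $\int dk/|k-k_*|\sim\ln t$. Inserting the Beta moments gives (5) and (6) in both cases.

**4.** We now prove (7). The width of an eigenvalue $\lambda$ of $A$ is measured by $\gamma=1-|\lambda|^2$.

(i) *Nonorthogonality of the resonances.* If $\gamma$ is the smallest width of a contraction $A$, then

$$\|A^t\|^2\le Ce^{-c\gamma t}, \tag{9}$$

with constants depending only on $n$. To see this, suppose $\gamma>0$ and follow Davies and Simon [10]. Bring $A$ to triangular form and set $G=(1-zA)^{-1}$ with $|z|=1$. Then $G+G^\dagger-1=G^\dagger(1-A^\dagger A)G\ge0$, so $|G_{ij}|^2\le4|G_{ii}G_{jj}|$. Hence ${\rm Tr}\,G^\dagger G\le2n\sum_j|G_{jj}|^2$.

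Averaging over $z$ gives $\sum_t\|A^t\|^2\le2n^2/\gamma$. The norms decrease with $t$, so $\|A^t\|^2\le2n^2/(\gamma t)$. Submultiplicativity then gives (9).

(ii) *An exact representation.* Let $g(\lambda,W)$ equal ${\rm Tr}\,(A^t)^\dagger A^t$ if $\lambda$ is the narrowest resonance, and zero otherwise. By (9), $g\le Ce^{-c\gamma t}$.

Suppose first that $W\in{\rm CUE}$. For a unit vector $\psi\in\mathbb C^n$, the vector $A\psi$ has density $\frac{\Gamma(N)}{\pi^n\Gamma(M)}(1-|A\psi|^2)^{M-1}$. We count the zeros of $A\psi-\lambda\psi$ on $\mathbb C\times\mathbb{CP}^{n-1}$ by the area formula, in the manner of Ref. [11]. The Jacobian is $\mathcal D=|\det(\lambda-A')|^2$, where $A'$ is the compression of $A$ to $\psi^\perp$. The volume of $\mathbb{CP}^{n-1}$ is $\pi^{n-1}/\Gamma(n)$. Thus

$$\mathbb E\sum_jg(\lambda_j,W)=\frac{\Gamma(N)}{\pi\Gamma(n)\Gamma(M)}\int_{|\lambda|<1}d^2\lambda\;\gamma^{M-1}\,\mathbb E[\,\mathcal Dg\mid W\psi=\lambda\psi+b\,]. \tag{10}$$

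Here $\psi$ is uniform on its sphere, and $b$ is uniform on the sphere $|b|^2=\gamma$ of the channel space.

Now realize the CUE as $XZX^{\mathsf T}$ with $Z$ also drawn from the CUE. The vector $x=X^{\mathsf T}\psi$ is uniform and independent of $Z$. Put $\zeta=x^{\mathsf T}Zx$ and $s=1-|\zeta|^2$. Given $Z$ and $x$, the vector $W\psi$ is uniform among the unit vectors with $\psi^{\mathsf T}W\psi=\zeta$. The conditioning in (10) therefore sets $\zeta=\lambda\psi^{\mathsf T}\psi$ and leaves $X$ Haar distributed subject to

$$X\bar x=\bar\psi,\qquad XZx=\lambda\psi+b. \tag{11}$$

The density of $\zeta$ is $\frac{N-1}\pi s^{N-2}$, and that of $\psi^{\mathsf T}\psi$ is $\frac{n-1}{2\pi}(1-|\psi^{\mathsf T}\psi|^2)^{(n-3)/2}$. Their ratio turns (10) into an unconditioned average over $Z$ and $x$.

We may multiply $g$ by any function of the congruence class of $W$, which is that of $Z$. The resulting identity therefore holds for almost every fixed $Z$:

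$$n\,p(t,Z)=\frac{\Gamma(N-1)}{2\Gamma(n-1)\Gamma(M)}\;\mathbb E_x\!\left[s^{2-N}\!\int_0^s\!d\gamma\,\frac{\gamma^{M-1}(s-\gamma)^{(n-3)/2}}{(1-\gamma)^{(n-1)/2}}\;\mathbb E(\mathcal Dg)\right]. \tag{12}$$

We have used phase invariance to take $\lambda=\sqrt{1-\gamma}$. The inner average runs over $\psi$ with $\psi^{\mathsf T}\psi=\zeta/\lambda$, over $b$, and over $X$ subject to (11).

Since $p$ is continuous in $Z$ and invariant under congruence, it suffices to prove (7) and (8) for those $Z$ for which (12) holds. Widths $\gamma>\frac12$ contribute $O(e^{-ct})$ by (9), and we discard them.

(iii) *The distribution of $s$.* By Takagi's factorization we may assume that $(Z+Z^{\mathsf T})/2$ is diagonal, with entries $\sigma_j\ge0$. Unitarity implies that $\mu_j=(1-\sigma_j^2)^{1/2}$ are the singular values of $(Z-Z^{\mathsf T})/2$. Choose the phase of $x=x'+ix''$ so that $\zeta\ge0$. Then

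$$s\ge1-\zeta\ge|x''|^2+\tfrac12\sum_j\mu_j^2x_j'^2 .$$

So $s<y$ confines $N$ real coordinates to $O(\sqrt y)$, and $M+1$ further ones to $O(\sqrt y/\mu)$. This holds up to a phase, which may be chosen from $O(y^{-1/2})$ values. Hence

$$\Pr(s<y)\le Cy^{(N-1)/2}\min(1,\sqrt y/\mu)^{M+1}.$$

Let $\ell^2=t^{-1}+\mu^2$. Since $\mathcal D\le4^n$, the shell $y/2\le s<y$ contributes to (12) at most

$$Cy^{-M/2}\min(y,t^{-1})^M\min(1,\sqrt y/\mu)^{M+1}\le C\,t^{-M}\ell^{-M}\min\Big(\frac y{\ell^2},\frac{\ell^2}y\Big)^{1/2}. \tag{13}$$

Summation over dyadic $y$ proves (7).

**5.** We turn to (8). Put $L=N-1$ and $a=n-1$, and redefine $\ell^2=t^{-1}+\|\Omega\|^2$, which is comparable to its former value. It is enough to treat sequences with $\Omega/\ell\to\hat\Omega$ and $1/(t\ell^2)\to\kappa\in[0,1]$. By (9) and (13) we may restrict (12) to $s\asymp\ell^2$ and $\gamma=O(1/t)$. There the rescaled integrand is bounded.

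(i) *The limit exists.* Because $x^{\mathsf T}\Omega x=0$, we have $\zeta=x^{\mathsf T}x+O(\ell^2)$. Up to a common phase, therefore,

$$x=u+\tfrac i2\ell v+O(\ell^2),\qquad \psi=\psi_0+\tfrac i2\ell y+O(\ell^2),\qquad b=\ell\beta .$$

Here $u,\psi_0$ are real unit vectors, and $v\in\mathbb R^L$, $y\in\mathbb R^a$ lie in their orthogonal complements. The density of $x^{\mathsf T}x$ quoted in Sec. 4 (with $n$ replaced by $N$) shows that $v$ has the asymptotically constant density $\ell^L\pi^{-L/2}\Gamma(\frac L2+1)$. The conditions (11) become

$$Xu=\psi_0,\qquad X\xi=\eta,\qquad \xi=\hat\Omega u+iv,\quad \eta=iy+\beta,$$

with $s/\ell^2\to|\xi|^2=|\eta|^2$. Thus $W\to1\oplus X'X'^{\mathsf T}$, where $X'\in U(L)$ is Haar distributed subject to $X'\xi=\eta$. The matrix $A'$ tends to the $a\times a$ block of $X'X'^{\mathsf T}$, and $\mathcal D\to|\det(1-A')|^2$.

If this limiting $A'$ has spectral radius below 1, then $\lambda$ is the narrowest resonance and its spectral projector tends to an orthogonal one. In that case $g-e^{-\gamma t}\to0$. We check that the other case has zero weight.

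For $\kappa>0$, formula (14) below shows that the limiting weight of $X'$ has a density with respect to Haar measure. By (7), a truncated COE matrix almost surely has no unimodular eigenvalue.

For $\kappa=0$ we have $\beta=0$, and we choose the first axis along $y$. Then $X'X'^{\mathsf T}$ ranges over all symmetric unitary matrices whose $(1,1)$ entry equals $-\overline{\xi^{\mathsf T}\xi}/|\xi|^2$. This entry almost surely has modulus below 1. Take one such matrix with simple spectrum, for example a $2\times2$ block plus a diagonal part. Its eigenvectors are real, and none lies along the first axis. A generic real rotation fixing that axis gives each of them a channel component. So the analytic function $\det(1-A'\otimes\bar A')$ is not identically zero on the connected manifold $X'\xi=\eta$, and it vanishes only on a null set.

Consequently $t^M\ell^Mp$ converges along every such sequence, to a limit depending only on $(\hat\Omega,\kappa)$. By a diagonal argument this limit is continuous in $(\hat\Omega,\kappa)$. The rescaled right side of (8) also has a continuous, positive limit. Indeed, $y^{M/2}\mathbb Ee^{-yB_1}$ is bounded and converges as $y\to\infty$, and $|\hat\Omega u|^{-M}$ is uniformly integrable near $\kappa=0$ by the rank condition. It therefore suffices to treat $\kappa>0$. There we may take $\ell=t^{-1/2}$ and write $\xi=w+iv$, with $w=\lim\sqrt t\,\Omega u$.

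(ii) *Evaluation.* The limit of (12) can be written with an unconditioned Haar matrix $X'$:

$$n\,t^{M/2}p\to\frac{\Gamma(\frac L2+1)\Gamma(\frac a2)}{2\pi^{M/2}\Gamma(a)}\,\mathbb E[\mathcal DI],\qquad I=\int d^Lv\,d^ay\,d^{2M}\beta\;e^{-|\beta|^2}\delta(X'\xi-\eta). \tag{14}$$

To check this, average the delta function over $X'$, which gives $\pi^{-L}\Gamma(L)|\xi|^{2-2L}\delta(|\xi|^2-|\eta|^2)$, and pass to polar coordinates in $y$ and $\beta$.

The integral $I$ is a nonsingular Gaussian integral whenever $\mathcal D\ne0$. For the map $(v,y,\beta)\mapsto iX'v-\eta$ fails to be onto only if $X'X'^{\mathsf T}$ fixes a real vector with no channel component, and then $\mathcal D=0$.

Integration over $v$ leaves $\delta(w-{\rm Re}\,X'^\dagger\eta)$. We write this as a Fourier integral and integrate over $y$ and $\beta$:

$$I=2^{-M}\int_{\mathbb R^L}d\nu\;e^{i\nu\cdot w}\,\delta({\rm Im}\,z_0)\,e^{-|z_c|^2/4},\qquad X'\nu=z=(z_0,z_c)\in\mathbb C^a\oplus\mathbb C^M .$$

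At fixed $\nu$ the vector $z$ is uniform on a sphere. Since $\mathcal D$ is unchanged when $X'$ is multiplied on the right by a real orthogonal matrix, we may take $z/|z|$ as the first column of $X'$. For real $z_0$ the remaining columns give

$$1-A'=R(1-A'')R,\qquad R=(1-z_0z_0^{\mathsf T}/|z|^2)^{1/2},$$

where $A''$ is the $a\times a$ block of a matrix from ${\rm COE}(N-2)$. The conditional mean of $\mathcal D$ is therefore $D|z_c|^4/|z|^4$, with $D=\mathbb E|\det(1-A'')|^2$.

For ${\rm COE}(K)$, the $m$-th coefficient of the characteristic polynomial has mean square $1+m(K-m)/(K+1)$ [12]. Distinct principal minors are uncorrelated, by congruence with diagonal phases. Hence each minor of order $m$ has mean square $(m+1)/\binom{K+1}m$. The Chu–Vandermonde identity gives

$$D=\sum_{m=0}^a(m+1)\binom am\Big/\binom{N-1}m=\frac{N(N+1)}{(M+1)(M+2)} .$$

With $\hat\nu$ uniform on the unit sphere of $\mathbb R^L$, we arrive at

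$$\mathbb E[\mathcal DI]=\frac{2^{-M}\Gamma(L)\,D}{\pi^{L/2}\Gamma(\frac L2)}\int d^az_0\,d^{2M}z_c\;\frac{|z_c|^4}{|z|^{L+4}}\,e^{-|z_c|^2/4}\;\mathbb E\,e^{i|z|\,w\cdot\hat\nu}.$$

Take $|z|$ and $B_2=|z_c|^2/|z|^2$ as variables. The radial weight $|z|^{M-1}e^{-B_2|z|^2/4}$ is that of an $M$-dimensional Gaussian vector. The radial integral therefore turns the last factor into $\mathbb Ee^{-|w|^2B_1/B_2}$, where $B_1$ is the sum of the squares of $M$ components of $\hat\nu$. The remaining weight is $B_2^{M/2+1}(1-B_2)^{a/2-1}$. Thus

$$\mathbb E[\mathcal DI]=\pi^{M/2}D\,\frac{\Gamma(L)\Gamma(\frac M2)\Gamma(\frac M2+2)}{\Gamma(\frac L2)\Gamma(M)\Gamma(\frac L2+2)}\;\mathbb E\,e^{-|w|^2B_1/B_2}.$$

Substitution in (14) and the duplication formula give (8). This completes the proof of (5).

The same proof applies to $g=|\lambda|^{2t}$, so the diagonal approximation is asymptotically exact. By Karamata's Tauberian theorem, the mean fraction of resonances narrower than $\gamma$ behaves, as $\gamma\to0$, like

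$$\frac{4\mathcal A}{M^2-1}\,\gamma^{(M+1)/2}\quad(M\ge2),\qquad\mathcal A\,\gamma\ln\frac1\gamma\quad(M=1). \tag{15}$$

The CUE gives $\gamma^M$ instead.

**6.** We come to the Hamiltonian (1), with no truncation and no RMT assumption. Let

$$V=V^{(0)}+\sum_{l\ge1,\;j\ge0}\sigma_{lj}\,(\xi_{lj}\cos lx+\xi'_{lj}\sin lx)\cos\frac{2\pi j\tau}T. \tag{16}$$

Here $V^{(0)}$ is any analytic potential of the class described in Sec. 2, for example that of Ref. [1]. The $\xi_{lj},\xi'_{lj}$ are independent standard Gaussian variables. The amplitudes satisfy $0<\sigma_{lj}\le Ce^{-c(l+j)}$ and may be arbitrarily small.

Let the initial state $\Psi$ be a Schwartz function whose Fourier transform satisfies $\hat\Psi(0)\ne0$. Fix $p_0>0$, and let $P(t)$ be the probability that $|p|<p_0$ at time $tT$.

*Our second result is that, for every $M\ge1$ and all large $t$,*

$$\mathbb E\,P(t)\ge c\,t^{-(M+1)/2}. \tag{17}$$

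(i) *Weighted spaces.* We drop the harmonic $l=0$ of the potential, which only produces a phase. For small $\theta>0$, let $\mathcal V$ be the Banach space of real, even, $T$-periodic potentials with norm $\sum_le^{\theta|l|}\|V_l\|_{C^1}$. Let $\mathcal V^\circ$ be the larger space without the evenness condition, with $C^1$ replaced by $C^0$.

Let $h_\pm$ be the spaces of Bloch waves with norms $\|e^{\pm\theta p}\psi\|$, and put $h=h_+\cap h_-$. These weights implement the complex translation method of Ref. [13]. We write $U$ for $U(k=0)$, $U_0$ for its value at $V=0$, and $e_0$ for the normalized constant wave.

In the interaction picture, (2) at $k=0$ has the matrix elements

$$\tilde V_{m+l,m}(\tau)=V_l(\tau)\exp\!\big[il(m+l/2)\tau-ilF\tau^2/2\big]. \tag{18}$$

The Dyson series shows that $U$ is bounded on $h_\pm$ and $h$, and analytic in $V\in\mathcal V^\circ$. By the Riemann–Lebesgue lemma, $\int_0^\tau\tilde V$ is a norm-convergent sum of compact weighted shifts. Hence every term of the series for $U-U_0$ is compact.

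On $h_+$ we have $\|U_0\|=e^{-\theta M}$. The spectrum of $U$ on $h_+$ outside this radius therefore consists of isolated eigenvalues of finite multiplicity.

On $h$, with $|\lambda|=1$, the equation $(U_0-\lambda)c=f$ splits into $M$ first-order recursions. Each has no decaying homogeneous solution and has one solvability condition. So $U-\lambda$ is Fredholm on $h$, with index $-M$.

For $|z|>1$, the resolvents of $U$ on $h_+$ and on $\ell^2$ have the same matrix elements, which are bounded by $1/(|z|-1)$. A pole on the unit circle is therefore of first order, and its residue has the matrix elements of the orthogonal eigenprojector. This projector is Hermitian and bounded on $h_+$, so its range lies in $h$. Thus the algebraic multiplicity of a unimodular eigenvalue $\lambda$ on $h_+$ equals $\dim\ker_h(U-\lambda)$.

Finally let $G=\mathcal U(T/2,0)$, so that $U=\Theta G^{-1}\Theta G$. On real waves in $h$ define

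$$\mathcal L(V,E)\psi={\rm Im}\,(e^{iE/2}G\psi).$$

Its complexification is $\frac1{2i}e^{iE/2}\Theta G\Theta\,(U-e^{-iE})$. Hence $\mathcal L$ is a real Fredholm operator of index $-M$, and its kernel consists of the real bound states with eigenvalue $e^{-iE}$.

(ii) *A starting bound state.* Consider two solutions with $V=0$, normalized equally on one cell. The first, $\psi^{(0)}$, equals $e_0$ at $\tau=0$. The second, $\psi^{(1)}$, is proportional at $\tau=T/2$ to

$$f(x)=\cos(Mx/2)\,(2+\sin Mx).$$

The function $f$ has $M$ simple zeros $x_j$ per cell, and $f''/f'=-M$ at each of them. At time $T/2-\varepsilon$, near $x_j$, the wave $\psi^{(1)}$ is to leading order proportional to $e^{iF\varepsilon x}(x-x_j+i\varepsilon M/2)$. For small $\varepsilon>0$ it therefore has no zeros, and its phase changes across a cell by $-\pi M+2\pi F\varepsilon=-2\pi F\tau$. The phase of $\psi^{(0)}$ changes by the same amount.

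We join the two solutions using Madelung's hydrodynamic form of the Schrödinger equation. Let $\chi(\tau)$ rise smoothly from 0 to 1 inside $(T/2-2\varepsilon,\,T/2-\varepsilon)$, with $\varepsilon<T/8$, and put

$$\rho=(1-\chi)|\psi^{(0)}|^2+\chi|\psi^{(1)}|^2 .$$

On this interval solve $\rho_\tau+(\rho S_x)_x=0$ with $S_x$ periodic in $x$. Fix the integration constant by $\int_0^{2\pi}S_x\,dx=-2\pi F\tau$. Choose $S(0,\tau)$ smoothly so that $\sqrt\rho\,e^{iS}$ matches $\psi^{(0)}$ and $\psi^{(1)}$ near the two ends. This wave solves the Schrödinger equation with

$$V_*=-S_\tau-\tfrac12S_x^2+\frac{(\sqrt\rho)_{xx}}{2\sqrt\rho}-Fx .$$

The potential $V_*$ is real and periodic in $x$. It is analytic in a strip in $x$ and smooth in $\tau$, and it vanishes near the ends of the interval. Set it to zero elsewhere in $[0,T/2]$, extend it evenly and periodically, and subtract its spatial mean.

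For small $\theta$ we then have $V_*\in\mathcal V$, and $V_*=0$ for $|\tau|\le T/4$. Since $Ge_0$ is real up to a phase, $\mathcal L(V_*,E_*)e_0=0$ for some $E_*$.

(iii) *A manifold of simple bound states.* Let $\mathcal I$ be the set of $(V,E,\psi)$ near $(V_*,E_*,e_0)$ with $\mathcal L(V,E)\psi=0$ and $\langle e_0,\psi\rangle=1$.

Consider variations $\dot V$ supported in $0<|\tau|<T/4$, and put $w_l=\dot V_le^{-ilF\tau^2/2}$ for $l>0$. By (18), $\dot Ge_0=Gy$, where

$$y_l=-i\int_0^{T/4}w_l\,e^{il^2\tau/2}d\tau,\qquad\bar y_{-l}=i\int_0^{T/4}w_l\,e^{-il^2\tau/2}d\tau. \tag{19}$$

Every finitely supported $y$ with $y_0=0$ is attained. Varying $E$ adds imaginary multiples of $e_0$ to $y$, while real multiples do not affect ${\rm Im}(e^{iE_*/2}Gy)$. These variations therefore have a dense image. The range of $\mathcal L$ is closed and of finite codimension, so the full linearization is onto. Hence $\mathcal I$ is a smooth manifold.

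We claim that points with $\dim\ker\mathcal L=1$ accumulate at the base point. The dimension of the kernel is upper semicontinuous, so it is locally constant on a dense open subset of $\mathcal I$. On this subset the kernel varies smoothly. For every $\varphi$ in it and every tangent vector, the Hellmann–Feynman formula gives

$$\|\varphi\|^2\dot E=\int_0^T\langle\varphi(\tau),\dot V(\tau)\varphi(\tau)\rangle\,d\tau. \tag{20}$$

Suppose the claim is false. Choose real kernel vectors $\varphi\perp\psi$, normalized in $h$, at points of this subset converging to the base point. By the Fredholm property a subsequence converges to a real $\varphi\ne0$ with $\varphi\perp e_0$. This limit satisfies (20) at the base point.

There $(\dot V,0,0)$ is tangent whenever the integrals (19) vanish. So (18) and (20) imply that, for each $l>0$,

$$\sum_m\bar\varphi_{m+l}\,\varphi_m\,e^{il(m+l/2)\tau}$$

is a linear combination of $e^{\pm il^2\tau/2}$ on $(0,T/4)$. The sum is analytic in $\tau$, so this holds for all $\tau$. For $l=2j$ its constant term, $\bar\varphi_j\varphi_{-j}=\bar\varphi_j^{\,2}$, must vanish. Together with $\varphi_0=0$ this gives $\varphi=0$, a contradiction.

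Fix a point $(V_1,E_1,\psi_1)$ with one-dimensional kernel, close to the base point. The derivative of $\mathcal L\psi$ with respect to $(E,\psi)$, under the constraint $\langle e_0,\dot\psi\rangle=0$, has index $-M$. It is also injective. Pairing it with $e^{iE_1/2}G\psi_1$ gives $\dot E=0$, and then $\dot\psi=0$ by simplicity. So near this point $\mathcal I$ projects onto a smooth submanifold $\mathcal B\subset\mathcal V$ of codimension $M$. Every potential in $\mathcal B$ has a bound state with eigenvalue near $e^{-iE_1}$.

(iv) *Lifetimes near $\mathcal B$.* Normalize $\psi_1$. By (i), for $V\in\mathcal V^\circ$ near $V_1$ the operator $U$ on $h_+$ has a simple eigenvalue $\lambda(V)$, analytic in $V$. For $z$ in a fixed disc around $e^{-iE_1}$,

$$\langle\psi_1,(z-U)^{-1}\psi_1\rangle=\frac{\varrho(V)}{z-\lambda(V)}+O(1),\qquad\varrho(V_1)=1 .$$

The left side has no pole with $|z|>1$, so $|\lambda|\le1$. The function $1-|\lambda|$ is thus smooth and nonnegative, and it vanishes on $\mathcal B$. Consequently

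$$1-|\lambda(V)|\le C\,{\rm dist}(V,\mathcal B)^2. \tag{21}$$

Put $\hat\lambda=\lambda/|\lambda|$, $z=(1+1/t)\hat\lambda$ and $\tilde\psi=(z-\hat\lambda)(z-U)^{-1}\psi_1$. Then $\|\tilde\psi\|\le1$ and

$$\langle\psi_1,\tilde\psi\rangle=\frac{\varrho}{1+t(1-|\lambda|)}+O(1/t),\qquad(U-\hat\lambda)\tilde\psi=\frac{\hat\lambda}t(\tilde\psi-\psi_1).$$

The second relation gives $\|(U^t-\hat\lambda^t)\psi_1\|\le3\|\tilde\psi-\psi_1\|$. By the first relation and (21), this is small if $t$ is large, $V$ is near $V_1$, and ${\rm dist}(V,\mathcal B)\le c_0t^{-1/2}$ with $c_0$ small. Since $\psi_1$ may be taken close to $e_0$, we can make $\|(U^t-\hat\lambda^t)e_0\|$ smaller than any prescribed constant.

The quasimomentum is just one more perturbation. The propagator $\mathcal U(k/F,0)$ conjugates $U(k)$ to the operator $U$ of the shifted potential $V(x,\tau+k/F)$. It maps the plane wave of momentum $k$ to $e_0+O(k)$. The shifted potential differs from $V$ by $O(k)$ in $\mathcal V^\circ$.

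The same estimate therefore holds for $U(k)$ when $|k|\le c_0t^{-1/2}$. The vectors $(\hat\Psi(m+k))_m$ are bounded in $\ell^2$. So, for a small enough prescribed constant, the momentum amplitude at time $tT$ has modulus at least $|\hat\Psi(0)|/2$ for all such $k$. Hence $P(t)\ge ct^{-1/2}$ for every $V\in\mathcal V$ near $V_1$ within distance $c_0t^{-1/2}$ of $\mathcal B$.

(v) *The ensemble average.* Finite sums of the modes in (16) are dense in $\mathcal V$, and the law of $V$ has full support. Choose $M$ modes spanning a complement to the tangent space of $\mathcal B$ at $V_1$. Locally, $\mathcal B$ is a graph that expresses their coefficients through the rest of the potential.

The rest lies in the required neighbourhood with a fixed positive probability. The $M$ chosen coefficients are independent of it and have a positive continuous density. The set of potentials found in (iv) therefore has probability at least $ct^{-M/2}$. This proves (17).

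**7.** Equations (5), (15) and (17) show that the time-reversal invariant quasimomenta, although of measure zero, invalidate the unitary decay law of the ensemble for $M\ge2$. In the matrix model they also give a testable prediction: by (7), a packet whose quasimomenta avoid these points decays as $O(t^{-M})$.

For $M=1,2,3,4$ our exponents are $1,\,3/2,\,2,\,5/2$. The values $1,\,4/3,\,5/3,\,2$ of Ref. [1] lie at or below them, and much closer to them than to $M$ when $M\ge2$. We have not derived these fitted values. They refer to a single potential over a finite time, whereas our results are asymptotic ensemble averages. Moreover, three of them have $r>1$. In that case Ref. [6] found deviations even without time-reversal symmetry, and tentatively attributed them to an $r$-fold degeneracy which the perturbation (16) does not preserve. For the Hamiltonian we have proved only the lower bound, with a constant that may be very small. A matching upper bound remains open.
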